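\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\eps{\varepsilon} \def\alp{\alpha} \def\gam{\gamma}
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\Q{{\mathbb Q}}

\begin{document}

\title{\sc The Einsiedler--Kleinbock conjecture is equivalent to the
$p$-adic Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf R\'esum\'e.} Pour tout nombre premier $p$, la conjecture d'Einsiedler et
Kleinbock sur les couples de $\R\times\Q_p$ \'equivaut \`a la conjecture de
Littlewood $p$-adique, avec la m\^eme constante optimale.

{\bf Abstract.} For every prime $p$, the conjecture of Einsiedler and
Kleinbock on pairs in $\R\times\Q_p$ is shown to be equivalent to one of its
special cases, the $p$-adic Littlewood conjecture of de Mathan and Teuli\'e.
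The two problems have the same optimal constant and essentially the same
uniform rate. In particular, the $p$-adic Littlewood conjecture implies the
multiplicative $p$-adic conjecture studied by de Mathan.

\medskip
{\bf Keywords} Mixed Littlewood conjecture. Multiplicative approximation.
Hensel expansion. Transference.

\section{Introduction}

Throughout, $p$ is a fixed prime, $|\cdot|_p$ is the absolute value on $\Q_p$
with $|p|_p=p^{-1}$, and $\|\cdot\|$ denotes the distance to $\Z$. An element
of $\Q_p$ is called irrational if it is not in $\Q$. For $\xi$ in $\R$ and
$(\alp,\beta)$ in $\R\times\Q_p$, put
$$
m(\xi)=\inf_{q\ge1}\ q\,|q|_p\,\|q\xi\|,\qquad
e(\alp,\beta)=\inf_{\substack{q,r\in\Z\\ qr\ne0}}|q|\,|q\alp-r|\,|q\beta-r|_p .
$$
In 2004, de Mathan and Teuli\'e \cite{dMT} conjectured that
\begin{equation}
m(\xi)=0 \tag{M}
\end{equation}
for all real $\xi$. This is the {\sl $p$-adic Littlewood conjecture}. Three
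years later, Einsiedler and Kleinbock \cite{EK} conjectured that
\begin{equation}
e(\alp,\beta)=0 \tag{EK}
\end{equation}
for all $(\alp,\beta)\ne(0,0)$, and they showed that, in both problems, the
exceptions form a set of Hausdorff dimension zero.

The second conjecture contains the first one: a nonzero $\xi$ satisfies (M)
exactly when $(1/\xi,0)$ satisfies (EK). On the other axis, $\alp=0$, it
reduces to the {\sl multiplicative} conjecture, which predicts that
\begin{equation}
\inf_{qr\ne0}|qr|\,|q\beta-r|_p=0 \tag{MU}
\end{equation}
for all nonzero $\beta$. Following Bugeaud and de Mathan \cite{BdM}, we also
consider the two stronger properties
\begin{equation}
\inf_{0<|q|\le|r|}|qr|\,|q\beta-r|_p=0, \tag{MU1}
\end{equation}
\begin{equation}
\inf_{0<|r|\le|q|}|qr|\,|q\beta-r|_p=0, \tag{MU2}
\end{equation}
which are exchanged by $\beta\mapsto1/\beta$.

These problems have been studied side by side. Real quadratic numbers satisfy
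(M), by \cite{dMT}, and quadratic numbers in $\Q_p$ satisfy (MU1) and (MU2),
by a theorem of de Mathan \cite{dM}. It follows from \cite{BdM} that (EK)
holds as soon as $\alp$ or $\beta$ is quadratic. Restrictions on the continued
fraction of an exception to (M) are given in \cite{BBEK}, and restrictions on
its expansion in base $p$ in \cite{BKN}. Badziahin, Pavlenkov and Zorin
\cite{BPZ} bound from below the size of the set of exceptions to (M), if it is
not empty. For power series over a field of odd characteristic, the analogue
of the $p$-adic Littlewood conjecture is false \cite{ANL,LS}.

As far as we know, the implications recorded so far all lead from the
conjecture of Einsiedler and Kleinbock to its special cases, and none connects
the two axes. Our main result is that the axis $\beta=0$ decides the whole
problem. Set
$$
C_p=\sup_{\xi\in\R}m(\xi).
$$

\begin{Theorem}\label{main}
The following statements are equivalent.
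\begin{itemize}
\item[\rm(i)] Every real number satisfies {\rm(M)}.
\item[\rm(ii)] Every nonzero pair in $\R\times\Q_p$ satisfies {\rm(EK)}.
\item[\rm(iii)] Every irrational $p$-adic number satisfies {\rm(MU1)}.
\item[\rm(iv)] Every irrational $p$-adic number satisfies {\rm(MU2)}.
\item[\rm(v)] At most countably many pairs violate {\rm(EK)}.
\item[\rm(vi)] No two distinct pairs of irrational numbers violating {\rm(EK)}
have the same $p$-adic coordinate.
\item[\rm(vii)] No two distinct pairs of irrational numbers violating
{\rm(EK)} have the same real coordinate.
\end{itemize}
Moreover, whether or not they are true, we have
\begin{equation}\label{const}
\max\bigl\{e(\alp,\beta):(\alp,\beta)\in\R\times\Z_p,\
(\alp,\beta)\ne(0,0)\bigr\}=C_p .
\end{equation}
\end{Theorem}

Thus the $p$-adic Littlewood conjecture implies the multiplicative conjecture,
and every upper bound for $C_p$ applies to (EK) without loss. We stress that
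we neither prove nor disprove (i). The theorem identifies two open problems,
and its proof is elementary.

The proof rests on an exact formula. Let $\beta=\sum_{j\ge0}d_jp^j$, with
$0\le d_j<p$, be an irrational element of $\Z_p$. Read its first $n$ digits
backwards, as the real number
$$
\frac{d_{n-1}}p+\frac{d_{n-2}}{p^2}+\cdots+\frac{d_0}{p^n},
$$
and let $\Omega(\beta)$ be the set of limit points of these numbers in
$\R/\Z$. Then, for every real $\alp$,
\begin{equation}\label{formula}
\inf_{q\ge1}\ \liminf_{|r|\to\infty}\ q\,|q\alp-r|\,|q\beta-r|_p
=\inf_{\xi\in\Omega(\beta)}m(\xi).
\end{equation}
So, if a single point of $\Omega(\beta)$ satisfies (M), then $(\alp,\beta)$
satisfies (EK) for all $\alp$, with integers $q$ which do not depend on $\alp$.

Let (EK+) denote the property obtained from (EK) on replacing the factor $|q|$
by $\max\{|q|,|r|\}$. Badziahin and Bugeaud \cite{BB} observed that it fails
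when $\alp$ and $\beta$ are roots of one irreducible integer quadratic
polynomial. The existence of other exceptions is asked in \cite{BdM}, and that
of uncountably many in \cite{Sch}. An exception to (EK) is an exception to
(EK+). Hence, by (v), if (EK+) has only countably many exceptions for a given
$p$, then all the statements of Theorem \ref{main} hold for that $p$.

The equivalence also has a finite form. For a positive integer $N$, put
$$
\Psi(N)=\sup_{\xi\in\R}\ \min_{1\le q\le N}q\,|q|_p\,\|q\xi\|,
$$
$$
\Phi(N)=\sup_{(\alp,\beta)\in[-1,1]\times\Z_p}\
\min_{\substack{1\le q\le N\\ |r|\le2N}}q\,|q\alp-r|\,|q\beta-r|_p .
$$
Here $r=0$ is allowed. This is harmless when $\alp$ and $\beta$ are nonzero,
since the product is then at least $|\alp|\,|\beta|_p$.

\begin{Theorem}\label{rate}
For all sufficiently large $N$, we have $\Psi(N^4)\le\Phi(N)\le\Psi(N)$.
\end{Theorem}

In particular, a uniform rate $(\log N)^{-\lambda}$ holds in one of the two
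problems if and only if it holds in the other.

We now turn to unconditional statements. Let $P_\beta(n)$ be the number of
distinct blocks of $n$ consecutive digits in the Hensel expansion of $\beta$.

\begin{Theorem}\label{digits}
Let $\beta$ be an irrational $p$-adic number. Assume that one of the following
conditions holds.
\begin{itemize}
\item[\rm(a)] We have $\limsup_{n\to\infty}n^{-1}\log P_\beta(n)>0$.
\item[\rm(b)] The Hensel expansion of $\beta$ contains blocks of length $L$ and
period $\ell$ for which $L-2\ell$ is arbitrarily large.
\end{itemize}
Then $(\alp,\beta)$ satisfies {\rm(EK)} for every real number $\alp$.
\end{Theorem}

Case (a) uses \eqref{formula} and the theorem of \cite{EK} on the exceptions to
(M). Case (b) is the $p$-adic counterpart of the repetition argument used for
real numbers in \cite{BKN}.

Finally, it is asked in \cite{BdM} whether
\begin{equation}\label{three}
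\inf_{qrs\ne0}|qs|\,|q\alp-r|\,|q\beta-s|_p=0 .
\end{equation}
One has to assume $\beta\ne0$, as \eqref{three} fails when $\beta=0$ and $\alp$
is badly approximable. Since (MU) implies \eqref{three}, Theorem \ref{main}
shows that the $p$-adic Littlewood conjecture gives a positive answer for all
$\beta\ne0$. In the next case no conjecture is needed.

\begin{Theorem}\label{quad}
Let $\alp$ be a real quadratic number and $\beta$ a nonzero $p$-adic number.
There are a positive integer $s$ and infinitely many pairs $(q,r)$ of nonzero
integers such that
$$
|qs|\,|q\alp-r|\,|q\beta-s|_p\ll\frac1{\log|q|}\cdot
$$
\end{Theorem}

The constants implied by $\ll$, $\gg$ and $\asymp$ depend at most on $p$,
$\alp$ and $\beta$.

Two questions are left open by Theorem \ref{main}. Does the multiplicative
conjecture imply, conversely, the $p$-adic Littlewood conjecture? And, short
of (vi), can one prove that, for each $\beta$, at most countably many $\alp$
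violate (EK)?

\section{Proof of Theorem 1.1}

Passing to limit points of an orbit is a standard device in this subject; see
\cite{EK,BBEK,BKN}. The additional observation is that a pair in
$\R\times\Z_p$ encodes a backward orbit of the multiplication by $p$ on
$\R/\Z$, and that the product in (EK) can be read on this orbit.

For $(\alp,\beta)$ in $\R\times\Z_p$ and $n\ge0$, let $\beta_n$ be the integer
in $[0,p^n)$ congruent to $\beta$ modulo $p^n$, and define
\begin{equation}\label{xi}
\xi_n=\xi_n(\alp,\beta)=\frac{\beta_n-\alp}{p^n}\cdot
\end{equation}

\begin{Lemma}\label{key}
For $n\ge0$, we have $p\,\xi_{n+1}\equiv\xi_n \pmod 1$. For every integer $q$,
\begin{equation}\label{min}
\min\bigl\{|q\alp-r|: r\in\Z,\ |q\beta-r|_p\le p^{-n}\bigr\}=p^n\|q\xi_n\| .
\end{equation}
\end{Lemma}

\begin{proof}
The difference $p\,\xi_{n+1}-\xi_n=(\beta_{n+1}-\beta_n)/p^n$ is an integer.
The integers $r$ admitted in \eqref{min} are those of the form
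$r=q\beta_n-p^ns$ with $s$ in $\Z$, and for them $r-q\alp=p^n(q\xi_n-s)$.
\end{proof}

We also need some simple properties of $m$, viewed as a function on $\R/\Z$.

\begin{Lemma}\label{mprop}
The function $m$ is upper semicontinuous, vanishes at rational points, and
satisfies
\begin{equation}\label{morbit}
m(\xi)=\inf_{k\ge0}\ \inf_{q\ge1}\ q\,\|qp^k\xi\| .
\end{equation}
In particular, $m(p\xi)\ge m(\xi)$, and $m$ attains the value $C_p$.
Furthermore, every $\xi$ satisfies
\begin{equation}\label{liminf}
\liminf_{q\to\infty}\ q\,|q|_p\,\|q\xi\|\le C_p .
\end{equation}
\end{Lemma}

\begin{proof}
An infimum of continuous functions is upper semicontinuous, and the vanishing
at rational points is clear. If $Q=qp^k$, then $Q|Q|_p\le q$, with equality
when $p$ does not divide $q$. This gives \eqref{morbit}.

Let $\eta$ be a limit point of $(p^k\xi)_{k\ge0}$ in $\R/\Z$. Given $\eps>0$,
choose $q$ with $q|q|_p\|q\eta\|<C_p+\eps$. For infinitely many $k$, the
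integer $Q=qp^k$ then satisfies $Q|Q|_p\|Q\xi\|<C_p+\eps$. This proves
\eqref{liminf}.
\end{proof}

We first bound $e(\alp,\beta)$ in terms of $C_p$. Then we build pairs from a
real exception to (M).

\subsection{From pairs to real numbers.}

Let $\alp$ be real and let $\beta$ be an irrational element of $\Z_p$. We claim
that, for every $q\ge1$,
\begin{equation}\label{fixedq}
\liminf_{|r|\to\infty}\ |q\alp-r|\,|q\beta-r|_p=\liminf_{n\to\infty}\ \|q\xi_n\| .
\end{equation}
Let $r_n$ realize the minimum in \eqref{min}, so that
$$
|q\alp-r_n|\,|q\beta-r_n|_p\le\|q\xi_n\| .
$$
The sequence $(r_n)$ converges in $\Q_p$ to $q\beta$, which is not a rational
integer. Hence $|r_n|$ tends to infinity, and the left side of \eqref{fixedq}
is at most the right side. In particular, it is at most $1/2$.

For the reverse inequality, it is therefore enough to consider the integers
$r$ with $|q\alp-r|\,|q\beta-r|_p\le1$. Write $|q\beta-r|_p=p^{-n}$. Then
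$p^n\ge|q\alp-r|$, so $n$ tends to infinity with $|r|$, and \eqref{min} gives
$|q\alp-r|\,|q\beta-r|_p\ge\|q\xi_n\|$. The claim follows.

Since $\alp/p^n$ tends to $0$, the set of limit points of $(\xi_n)$ in $\R/\Z$
is $\Omega(\beta)$. So the right side of \eqref{fixedq} is the minimum of
$\|q\xi\|$ over $\xi$ in $\Omega(\beta)$, and the left side of \eqref{formula}
equals
$$
\inf_{\xi\in\Omega(\beta)}\ \inf_{q\ge1}\ q\,\|q\xi\| .
$$
By Lemma \ref{key}, the set $\Omega(\beta)$ is stable under multiplication by
$p$. In view of \eqref{morbit}, this proves \eqref{formula}.

The set $\Omega(\beta)$ is not empty, thus both sides of \eqref{formula} are at
most $C_p$. If $\beta$ is any irrational element of $\Q_p$, put
$p^h=\max\{1,|\beta|_p\}$, apply this bound to $(p^h\alp,p^h\beta)$, and
replace $q$ by $p^hq$. We obtain
\begin{equation}\label{upper}
\inf_{q\ge1}\ \liminf_{|r|\to\infty}\ q\,|q\alp-r|\,|q\beta-r|_p
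\le C_p\max\{1,|\beta|_p\} .
\end{equation}

It remains to treat rational $\beta$. If $\beta\ne0$, then $e(\alp,\beta)=0$,
because $q\beta=r$ has a solution in nonzero integers. If $\beta=0$ and
$\alp\ne0$, let $r$ be a large positive integer and let $q$ be an integer
nearest to $r/\alp$. Then $q\ne0$ and
$$
|q|\,|q\alp-r|\,|r|_p=\frac{|q\alp|}r\cdot r\,|r|_p\,\|r/\alp\| .
$$
As $|q\alp|/r$ tends to $1$, we get $e(\alp,0)\le C_p$ from \eqref{liminf}.
To sum up,
\begin{equation}\label{all}
e(\alp,\beta)\le C_p\max\{1,|\beta|_p\}\qquad
\hbox{for every }(\alp,\beta)\ne(0,0).
\end{equation}

Assume (i), that is, $C_p=0$. Then \eqref{all} gives \eqref{const} and (ii),
and hence (v), (vi) and (vii). Inequality \eqref{upper} with $\alp=0$ gives
(iii), since $|r|\ge q$ once $|r|$ is large. Statement (iv) is (iii) applied to
$1/\beta$.

\subsection{From real numbers to pairs.}

Assume now that $C_p>0$. We have to prove \eqref{const} and to show that each
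of (ii)--(vii) is false. By Lemma \ref{mprop}, the set
$$
E=\{\xi\in\R/\Z: m(\xi)\ge C_p\}
$$
is compact and nonempty, is stable under multiplication by $p$, and contains no
rational point.

Let $X$ be the set of two-sided sequences $(d_j)_{j\in\Z}$ over
$\{0,\ldots,p-1\}$ such that
\begin{equation}\label{eta}
\eta_n=\sum_{j<n}d_j\,p^{j-n}
\end{equation}
belongs to $E$, modulo $1$, for every $n$ in $\Z$. This set is closed in the
product topology and invariant under the shift. It is not empty. Indeed, given
$N\ge0$, let $d_{N-1},d_{N-2},\ldots$ be the digits in base $p$ of a point of
$E$. Since $p\,\eta_{n+1}\equiv\eta_n$, we have $\eta_n\in E$ for all $n\le N$.
These conditions define a decreasing sequence of nonempty compact sets, whose
intersection is $X$.

To a sequence $(d_j)$ in $X$ we attach the pair
\begin{equation}\label{pair}
\alp=-\sum_{j<0}d_j\,p^j\in\R,\qquad \beta=\sum_{j\ge0}d_j\,p^j\in\Z_p .
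\end{equation}

\begin{Lemma}\label{bad}
The numbers in \eqref{pair} are irrational and they determine the sequence
$(d_j)$. For all integers $q\ne0$ and $r$, we have
\begin{equation}\label{lower}
|q|\,|q|_p\,|q\alp-r|\,|q\beta-r|_p\ge C_p .
\end{equation}
\end{Lemma}

\begin{proof}
Comparing \eqref{xi} with \eqref{eta}, we see that $\xi_n(\alp,\beta)=\eta_n$
for $n\ge0$. If $|q\beta-r|_p\le p^{-n}$, then \eqref{min} and $\eta_n\in E$
give
$$
|q\alp-r|\ge p^n\|q\eta_n\|\ge\frac{p^nC_p}{|q|\,|q|_p}\cdot
$$
This cannot hold for all $n$. Hence $q\beta\ne r$, which shows that $\beta$ is
irrational. Taking $n$ with $|q\beta-r|_p=p^{-n}$, we get \eqref{lower}.
Finally, $\alp=-\eta_0$ is irrational, so $\eta_0$ has only one expansion in
base $p$. The Hensel expansion of $\beta$ is unique as well.
\end{proof}

Since $|q|_p\le1$, these pairs satisfy $e(\alp,\beta)\ge C_p$. Together with
\eqref{all}, this proves \eqref{const} and refutes (ii). If $0<|q|\le|r|$, then
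$|q\alp-r|\le2|r|$, because $|\alp|<1$. Thus $|qr|\,|q\beta-r|_p\ge C_p/2$.
So $\beta$ violates (MU1) and $1/\beta$ violates (MU2), which refutes (iii) and
(iv).

The set $X$ contains no periodic sequence, as $\eta_0$ is irrational. Choose a
minimal nonempty closed shift-invariant subset $Y$ of $X$. If $Y$ were
countable, it would have an isolated point, by Baire's theorem. Every point of
a minimal set is recurrent, so this point would be periodic. Hence $Y$ is
uncountable and, by Lemma \ref{bad}, statement (v) is false.

As $X$ is infinite, the number of blocks of length $n$ occurring in $X$ is
unbounded. Therefore, for infinitely many $n$, some block of length $n$ is
preceded in $X$ by two different digits. We shift this block to the positions
$0,\ldots,n-1$ and pass to the limit along a subsequence. We obtain two
sequences in $X$ which agree at every $j\ge0$ and differ at $j=-1$. They give
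two distinct pairs with the same $\beta$, and (vi) is false. The same argument,
applied to blocks followed by two different digits, yields two sequences which
agree at every $j<0$ and differ at $j=0$. They give two distinct pairs with the
same $\alp$, and (vii) is false. The proof of Theorem \ref{main} is complete.

\section{Proof of Theorem 1.2}

We begin with the upper bound. Let $(\alp,\beta)$ be in $[-1,1]\times\Z_p$, and
let $n$ be the largest integer with $p^n\le N$. By the definition of $\Psi$,
there is an integer $Q$ with
$$
1\le Q\le N,\qquad Q\,|Q|_p\,\|Q\xi_n\|\le\Psi(N).
$$
Write $Q=qp^k$ with $q$ prime to $p$. Then $k\le n$, and
$p^k\xi_n\equiv\xi_{n-k}$ modulo $1$. Hence $q\|q\xi_{n-k}\|\le\Psi(N)$. Lemma
\ref{key} provides an integer $r$ with
$$
|q\beta-r|_p\le p^{k-n},\qquad |q\alp-r|=p^{n-k}\|q\xi_{n-k}\|\le N/2 .
$$
So $|r|\le2N$ and $q\,|q\alp-r|\,|q\beta-r|_p\le\Psi(N)$. This proves that
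$\Phi(N)\le\Psi(N)$.

For the lower bound we need a crude estimate of $\Psi$. Given $\delta>0$ and
$Q\ge1$, the set of $\xi$ in $[0,1]$ with $Q|Q|_p\|Q\xi\|<\delta$ has measure at
most $2\delta/(Q|Q|_p)$. Moreover, for $M\ge2$,
$$
\sum_{Q\le M}\frac1{Q|Q|_p}\le\sum_{p^k\le M}\ \sum_{q\le M}\frac1q\ll(\log M)^2 .
$$
Consequently,
\begin{equation}\label{crude}
\Psi(M)\gg(\log M)^{-2}.
\end{equation}

Let $\xi$ in $[0,1)$ realize the supremum $\Psi(N^4)$, and let $n$ be the
largest integer with $p^n\le N^3$. Put
$$
\beta=\lfloor p^n\xi\rfloor,\qquad \alp=\beta-p^n\xi .
$$
Then $|\alp|<1$ and $\xi_n(\alp,\beta)=\xi$. For $1\le q\le N$ and
$0\le j\le n$, the integer $Q=qp^{n-j}$ is at most $N^4$, whence
\begin{equation}\label{finite}
q\,\|q\xi_j\|\ge Q\,|Q|_p\,\|Q\xi\|\ge\Psi(N^4).
\end{equation}
Let $|r|\le2N$. If we had $|q\beta-r|_p\le p^{-n}$, then \eqref{min} and
\eqref{finite} would give
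$$
3N\ge|q\alp-r|\ge\frac{p^n\,\Psi(N^4)}N\ge\frac{N^2\,\Psi(N^4)}p,
$$
contrary to \eqref{crude} when $N$ is large. So $|q\beta-r|_p=p^{-j}$ with
$0\le j<n$. Using \eqref{min} and \eqref{finite} once more, we get
$$
q\,|q\alp-r|\,|q\beta-r|_p\ge q\,\|q\xi_j\|\ge\Psi(N^4).
$$
Hence $\Phi(N)\ge\Psi(N^4)$.

\section{Proof of Theorem 1.3}

Conditions (a) and (b) are preserved when $\beta$ is multiplied by $p^h$, with
$h\ge0$, and $e(\alp,\beta)\le p^he(p^h\alp,p^h\beta)$. We may thus assume that
$\beta=\sum_{j\ge0}d_jp^j$ lies in $\Z_p$.

\subsection{The case of positive entropy.}

We use two known results. First, the set of real $\xi$ with $m(\xi)>0$ has
Hausdorff dimension zero \cite{EK}. Second, if a closed subset of $\R/\Z$ is
stable under multiplication by $p$, then its box dimension exists and equals
its Hausdorff dimension \cite[Proposition III.1]{Fu}.

Suppose that $e(\alp,\beta)>0$ for some $\alp$. By \eqref{formula}, the function
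$m$ is positive on $\Omega(\beta)$, which therefore has box dimension zero.
Let $R(k)$ be the number of blocks of length $k$ which occur infinitely often
in $(d_j)$. Such a block, read backwards, determines an interval
$[ap^{-k},(a+1)p^{-k}]$ which meets $\Omega(\beta)$, and distinct blocks
determine distinct intervals. Hence $k^{-1}\log R(k)$ tends to $0$.

Fix $k$. Beyond some position $j_k$, every block of length $k$ is one of these
$R(k)$ blocks. Thus
$$
P_\beta(n)\le j_k+R(k)^{\lceil n/k\rceil},
$$
and $\limsup_n n^{-1}\log P_\beta(n)\le k^{-1}\log R(k)$. Letting $k$ tend to
infinity, we contradict (a).

\subsection{The case of long repetitions.}

Suppose that the block $d_{n-L},\ldots,d_{n-1}$, where $n\ge L>2\ell$, has
period $\ell$. The first $L$ digits of $\beta_n/p^n$ in base $p$ are then those
of a rational number with denominator $q=p^\ell-1$. The two numbers differ by
at most $p^{-L}$, so that
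$$
\|q\xi_n\|\le q\,(p^{-L}+|\alp|\,p^{-n})\le(1+|\alp|)\,p^{\ell-L}.
$$
By Lemma \ref{key}, there is an integer $r$ with $|q\beta-r|_p\le p^{-n}$ and
$$
q\,|q\alp-r|\,|q\beta-r|_p\le(1+|\alp|)\,p^{2\ell-L}.
$$
Since $|q\beta|_p=|\beta|_p$, we have $r\ne0$ as soon as $p^{-L}<|\beta|_p$.
So (b) implies that $e(\alp,\beta)=0$.

\section{Proof of Theorem 1.4}

As in \cite{dMT,BdM}, we follow Peck \cite{Pe} and take traces of units. Extend
$|\cdot|_p$ to $\Q(\alp)$, and let $\zeta>1$ be a unit of norm $1$ in this
field. After replacing $\zeta$ by a power, we have $|\zeta-1|_p<p^{-1}$. Then,
for every integer $k$,
\begin{equation}\label{unit}
|\zeta^k-1|_p=|k|_p\,|\zeta-1|_p,\qquad |\zeta^k+1|_p=|2|_p .
\end{equation}
Choose $\gam>0$ in $\Q(\alp)$, of trace zero, such that $\gam$ and $\gam\alp$
are algebraic integers. For $n\ge0$, define the rational integers
$$
q_n={\rm Tr}(\gam\zeta^n)=\gam\,(\zeta^n-\zeta^{-n}),\qquad
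r_n={\rm Tr}(\alp\gam\zeta^n).
$$
If $\alp'$ is the conjugate of $\alp$, then
$q_n\alp-r_n=(\alp'-\alp)\gam\zeta^{-n}$. Hence, for large $n$, neither $q_n$
nor $r_n$ vanishes, and
\begin{equation}\label{real}
q_n\,|q_n\alp-r_n|\ll1,\qquad \log q_n\asymp n .
\end{equation}

From \eqref{unit} and the identity
$$
q_n-q_k=\gam\,(\zeta^n-\zeta^k)(1+\zeta^{-n-k}),
$$
we see that $|q_n-q_k|_p$ is a constant multiple of $|n-k|_p$. Since $q_0=0$,
the constant is $|q_1|_p$, which we write as $p^{-h}$. It follows that $p^h$
divides every $q_n$, and that $q_n/p^h$ runs through all the classes modulo
$p^N$ when $n$ runs through $p^N$ consecutive integers.

Let $s$ be a power of $p$ such that $s/\beta$ lies in $p^h\Z_p$. For every
$N\ge1$, there is then an integer $n$ with
$$
p^N\le n<2p^N,\qquad |q_n\beta-s|_p\le|\beta|_p\,p^{-h-N}\ll n^{-1}.
$$
Combined with \eqref{real}, this proves Theorem \ref{quad}.

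\end{document}
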